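# The exact order of the error in Pearson's chi-square approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Pearson's statistic with $n$ observations and $k\ge6$ cells. We show that its Kolmogorov distance from $\chi^2_{k-1}$ is, up to absolute constants,
$$\min\Big\{1,\ \frac{\sqrt k}{n}+\frac{\sum_j p_j^{-1}-k^2}{kn}\Big\}$$
whenever all expected cell counts are at least $k^{-1/2}$. The upper bound needs no condition on the counts. It follows from an $O(1/n)$ bound for degenerate $U$-statistics whose constant stays bounded as the spectrum spreads out. We also obtain the optimal dependence on the dimension in the Götze–Zaitsev theorem for isotropic vectors and centered balls.

## 1. Introduction

Let $(N_1,\dots,N_k)$ be multinomial with $n$ trials and probabilities $p_j>0$. Pearson's statistic is
$$Q_n=\sum_{j=1}^k\frac{(N_j-np_j)^2}{np_j}.$$
We ask how the Kolmogorov distance $d_K(Q_n,\chi^2_{k-1})$ depends on $n$, $k$ and $p$.

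More generally, let $S_n=n^{-1/2}\sum_{i\le n}X_i$, where the $X_i$ are independent copies of an *isotropic* vector $X\in\mathbb R^d$ (mean zero, identity covariance). Then $Q_n$ is a special case of $|S_n|^2$, with $d=k-1$. Below, $X'$ is an independent copy of $X$.

### Previous results

**Fixed dimension.** Yarnold [12] obtained the rate $n^{-(k-1)/k}$ for $Q_n$, and Götze and Ulyanov [8] obtained $n^{-1}$ for $k\ge6$. Improving on Bentkus and Götze [1], Götze and Zaitsev [9, Theorem 1.2] proved that for isotropic $X$ and $d\ge5$,
$$d_K(|S_n|^2,\chi_d^2)\le c(d)\,E|X|^4/n. \tag{1}$$
The constant $c(d)$ is unspecified.

**Growing dimension.** Fang and Koike [4] obtained the order $n^{-1/8}+(d/n)^{1/6}$ when the coordinates have bounded fourth moments. The strongest result I know is that of Naumov, Samsonov, Spokoiny and Ulyanov [11]. In the isotropic case it gives $Cd/n$ for $d\ge6$, where $C$ depends on a bound for the kurtosis of $X$ in every direction. For Pearson's statistic that kurtosis is at least of order $1/\min_jp_j\ge k$, so the dependence on $k$ remains undetermined.

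**Stein's method.** Gaunt, Pickett and Reinert [5] proved explicit $1/n$ bounds for $Q_n$ with smooth test functions. Gaunt and Reinert [6] did the same for Friedman's statistic with $r$ treatments. Their Kolmogorov bounds lose a power of $n$. The one in [6] has leading term $r^{1/8}n^{-1/4}$.

**Degenerate $U$-statistics.** Bentkus and Götze [2] proved the rate $1/n$ for a fixed kernel with enough nonzero eigenvalues. Their constant diverges when the individual eigenvalues become small relative to the $L^2$ norm of the kernel, as happens in high dimension. In that regime, Döbler's Berry–Esseen bound [3] for normal approximation contains a term of order $n^{-1/2}$.

### New results

In the statements below, $c$, $C$ and the constants in $\asymp$ are positive and absolute.

**Theorem 1.** Let $k\ge6$, $n\ge1$ and $V=\sum_jp_j^{-1}-k^2$. Put
$$\mathcal E=\min\Big\{1,\frac{\sqrt k}{n}+\frac V{kn}\Big\}.$$
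Then $d_K(Q_n,\chi^2_{k-1})\le C\mathcal E$. If $\min_jnp_j\ge k^{-1/2}$, then also $d_K(Q_n,\chi^2_{k-1})\ge c\,\mathcal E$. For equiprobable cells,
$$d_K(Q_n,\chi^2_{k-1})\asymp\min\{1,\sqrt k/n\}\quad\text{for all }n.$$

**Theorem 2.** For isotropic $X\in\mathbb R^d$ with $d\ge5$,
$$d_K(|S_n|^2,\chi^2_d)\le\frac Cn\left(\frac{\operatorname{Var}|X|^2}{d}+\frac{E|\langle X,X'\rangle|^3}{d^{3/2}}\right)\le\frac{2C\,E|X|^4}{dn}.$$
The best constant in (1) satisfies $c(d)\asymp1/d$.

The rate $1/n$ fails for $d=4$; see [11]. Both upper bounds come from the following general theorem.

Let $X$ now take values in any measurable space. Let $h$ be a symmetric kernel with $Eh(x,X)=0$ and $0<\sigma^2=Eh(X,X')^2<\infty$. Let $Eg(X)=0$. Write $H$ for the integral operator of $h$, and $|\lambda_1|\ge|\lambda_2|\ge\cdots$ for the moduli of its eigenvalues $\lambda_j$. Put $q(x)=Eh(x,X)^2$ and
$$T_n=\frac1n\sum_{i\ne j}h(X_i,X_j)+\frac1n\sum_ig(X_i),\qquad T_\infty=\sum_j\lambda_j(G_j^2-1),$$
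$$M=\frac{E|h|^3}{\sigma^3}+\frac{Eq^2}{\sigma^4}+\frac{Eg^2}{\sigma^2},$$
where the $G_j$ are independent standard normal variables.

**Theorem 3.** Let $K=160$ and $\kappa>0$. If $\sum_{j\ge K}\lambda_j^2\ge\kappa\sigma^2$, then
$$d_K(T_n,T_\infty)\le C_\kappa M/n,$$
where $C_\kappa$ depends only on $\kappa$.

The eigenvalues may have either sign, and every ratio $|\lambda_j|/\sigma$ may be arbitrarily small.

**Corollary 4.**

(a) Let $X$ be centered in a separable Hilbert space, with covariance $\Sigma\neq0$ satisfying $\operatorname{tr}\Sigma^2\ge320\|\Sigma\|^2$. For $G\sim N(0,\Sigma)$,
$$d_K(|S_n|^2,|G|^2)\le \frac{C\,E|X|^4}{n\operatorname{tr}\Sigma^2}.$$

(b) With no spectral assumption,
$$d_K\Big(\frac{T_n}{\sqrt2\,\sigma},N(0,1)\Big)\le C\Big(\frac{|\sum_j\lambda_j^3|}{\sigma^3}+\frac{\sum_j\lambda_j^4}{\sigma^4}+\frac Mn\Big).$$

(c) Under the null hypothesis, Friedman's statistic $F_r$ with $n$ trials satisfies $d_K(F_r,\chi^2_{r-1})\asymp1/n$, uniformly in $r\ge6$.

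The number 160 is not optimized, and the constants are not computed. Unlike [11], we treat only identically distributed summands. For $5\le d<320$, Theorem 2 relies on (1).

### Method

The central step follows the idea of Gaunt and Reinert [6]. They treat chi-square approximation as multivariate normal approximation for a function of a quadratic form. They expand one order further than usual and remove the odd terms by a leave-one-out expansion. Sums over coordinates stay inside scalar products between one summand and the whole sum, which protects the dependence on the dimension.

Their third moments vanish and ours do not. Following [5], we handle this with a second Stein equation. For the test functions $e^{itx}$, that equation is solved by a resolvent of norm at most one.

To reach the Kolmogorov distance without loss, we use Götze's symmetrization [7] and the discretization and multiplicative inequality of Bentkus and Götze [1, 2]. We prove the dimension-free versions that we need.

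## 2. Reductions

In Sections 2–4 we prove Theorem 3. Set $\sigma=1$ and $\varepsilon=M/n$. Implied constants depend only on $\kappa$. We may assume that $\varepsilon$ is sufficiently small. Since $M\ge2$, this makes $n$ large.

Let $B$ be a self-adjoint Hilbert–Schmidt operator with eigenvalues $\mu_j$, ordered by decreasing modulus. Let $\Gamma(B)=\sum_j\mu_j(G_j^2-1)$, with characteristic function $\Phi_B$. The quantity $\operatorname{tail}(B)=(\sum_{j\ge K}\mu_j^2)^{1/2}$ is the Hilbert–Schmidt distance to the operators of rank less than $K$, so it is 1-Lipschitz. Choosing distinct indices one at a time gives
$$\Pi(B):=\sum_{j_1<\dots<j_K}\mu_{j_1}^2\cdots\mu_{j_K}^2\ge\operatorname{tail}(B)^{2K}/K!. \tag{2}$$
Hence, if $\operatorname{tail}(B)\gtrsim1$, then
$$|\Phi_B(t)|=\prod_j(1+4t^2\mu_j^2)^{-1/4}\lesssim(1+|t|)^{-80}, \tag{3}$$
and $\Gamma(B)$ has a density bounded by a constant.

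**Finite sample space.** Replace $h$ and $g$ by their conditional expectations along increasing finite partitions of the sample space, chosen so that they converge in $L^2$. Degeneracy is preserved. By Jensen's inequality, $E|h|^3$, $Eq^2$ and $Eg^2$ do not increase. The laws of $T_n$ and $T_\infty$ converge weakly, and $d_K$ is lower semicontinuous. After halving $\kappa$, we may therefore assume that $X$ takes finitely many values.

**Truncation.** Put
$$u=h1_{\{|h|>n\}},\qquad u_0=Eu,\qquad u_1(x)=Eu(x,X)-u_0,$$
$$\delta(x,y)=u(x,y)-u_1(x)-u_1(y)-u_0,\qquad h_s=h-s\delta\quad(0\le s\le1).$$
Then $h_1$ is the degenerate Hoeffding projection of $h-u$, so $|h_1|\le4n$ and $\|h_1\|_2\le1$. Also
$$\|\delta\|_2^2\lesssim\varepsilon,\qquad \|\delta\|_{3/2}\lesssim M^{2/3}/n,\qquad \|h_s\|_3^3\lesssim M.$$
Let $H_s$ and $q_s$ correspond to $h_s$. We have $\operatorname{tail}(H_s)\gtrsim1$ and $\sqrt{q_s}\le2\sqrt q+1$. Thus $Eq_s\lesssim1$, $Eq_s^2\lesssim M$ and $Eq_s^{3/2}\lesssim\sqrt M$.

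Outside an event of probability at most $\varepsilon$, all $u(X_i,X_j)$ with $i\ne j$ vanish. In that case
$$T_n=\frac1n\sum_{i\ne j}h_1(X_i,X_j)+\frac1n\sum_i\tilde g(X_i)-(n-1)u_0,\qquad \tilde g=g-2(n-1)u_1.$$
Here $n|u_0|\le\varepsilon$. Since $|Eu(x,X)|\le q(x)/n$, we have $E\tilde g^2\lesssim M$.

Let $g_1$ be $\tilde g1_{\{|\tilde g|\le n\}}$ minus its mean. That mean is $O(\varepsilon)$, and $nP(|\tilde g|>n)\lesssim\varepsilon$. So outside an event of probability $O(\varepsilon)$, $T_n$ differs by a constant of size $O(\varepsilon)$ from the statistic $\bar T_n$ built from $(h_1,g_1)$.

To compare the limit laws, differentiate the logarithm of the determinant defining $\Phi_{H_s}$:
$$\partial_s\log\Phi_{H_s}(t)=2t^2E[\delta(X,X')k_s(X,X')],$$
where $k_s$ is the kernel of
$$H_s(I-2itH_s)^{-1}=H_s+2itH_s(I-2itH_s)^{-1}H_s.$$
The resolvent has norm at most one, so
$$|k_s(x,y)|\le|h_s(x,y)|+2|t|\sqrt{q_s(x)q_s(y)},\qquad\|k_s\|_3\lesssim(1+|t|)M^{1/3}.$$
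By Hölder's inequality the logarithmic derivative is $O(\varepsilon t^2(1+|t|))$. Now (3) and Fourier inversion give $d_K(\Gamma(H),\Gamma(H_1))\lesssim\varepsilon$. Since the densities are bounded, it remains to prove
$$d_K(\bar T_n,\Gamma(H_1))\lesssim\varepsilon. \tag{4}$$

**Interpolation.** Diagonalize $h_1(x,y)=\langle A\xi(x),\xi(y)\rangle$. Here $\xi(X)$ is isotropic, $A$ is real diagonal, $\|A\|_{HS}\le1$ and $\operatorname{tail}(A)\gtrsim1$. Let $G$ be an independent standard Gaussian vector. For $0\le\theta\le\pi/2$ put
$$(Z,D)=\cos\theta\,\big(\xi(X),g_1(X)\big)+\sin\theta\,\big(G,\langle AG,G\rangle-\operatorname{tr}A\big).$$
Let $(\dot Z,\dot D)$ be its derivative in $\theta$. Then $Z$ and $\dot Z$ are isotropic, $E\dot ZZ^{\mathsf T}=0$, and $ED=E\dot D=0$.

If $Z'$ is an independent copy of $Z$, then uniformly in $\theta$,
$$\begin{gathered}E|AZ|^4+E|\langle AZ,Z'\rangle|^3+ED^2\lesssim M,\\ E\langle AZ,Z'\rangle^4\lesssim nM,\qquad ED^4\lesssim n^2M.\end{gathered} \tag{5}$$
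This follows from Minkowski's inequality, the identity $|A\xi|^2=q_1$ and the bounds $|h_1|,|g_1|\le4n$. Also $E|AZ|^2\le1$, and hence $E|AZ|^3\lesssim\sqrt M$. The same bounds hold with $(\dot Z,\dot D)$ in place of $(Z,D)$, keeping $Z'$.

## 3. Decay of characteristic functions

Let $\eta$ be independent of $Z,Z'$ and take the values $1,-1,0$ with probabilities $1/8,1/8,3/4$. The vector $\zeta=\eta(Z-Z')$ has covariance $I/2$, and its characteristic function takes values in $[0,1]$. If $S,S'$ are independent sums of $m$ copies of $\zeta$, define
$$\beta_m(\tau)=Ee^{i\tau\langle AS,S'\rangle}\in[0,1].$$

**Lemma 5.** For $\tau\ne0$, $\displaystyle\ \beta_m(\tau)\lesssim\Big(\frac1{m|\tau|}+M|\tau|\Big)^{80}$.

*Proof.* Put $b=\lceil M\rceil$, $w=b|\tau|$ and $N=\lfloor m/(Kb)\rfloor$. We may assume that $w\le1$ and that $m|\tau|$ exceeds a large constant. Then $N$ is large and $Nw\gtrsim m|\tau|$. Let $x_i,y_j$ be independent copies of $b^{-1/2}(\zeta_1+\dots+\zeta_b)$, with characteristic function $\chi$.

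*Step 1: a well-conditioned matrix.* Let $B=(\langle Ax_i,y_j\rangle)_{i,j\le K}$. Two applications of Rosenthal's inequality and (5) give
$$b^3E|B_{11}|^3\lesssim b^{3/2}(b^2+bM)^{3/4}+b(b^{3/2}\sqrt M+bM)\lesssim b^3.$$
Each term of the determinant is a product of independent entries, so $E|\det B|^3\lesssim1$. The Cauchy–Binet formula and (2) give
$$E(\det B)^2=4^{-K}(K!)^2\,\Pi(A)\gtrsim1.$$
By Hölder's inequality, $|\det B|\gtrsim1$ with probability bounded below. Markov's inequality bounds the entries. Hence there are positive constants $p,c_1,C_1$ such that the event $\mathcal G$ that all singular values of $B$ lie in $[c_1,C_1]$ has probability at least $p$.

Let $\mathcal G_x$ be the section of $\mathcal G$ at $x=(x_1,\dots,x_K)$. The set $F=\{x:P(\mathcal G_x)\ge p/2\}$ has probability at least $p/2$.

*Step 2: discretization.* Put $\Lambda=\min(pN/2,w^{-3/2})\ge1$. Let $F'$ be any event for $(x_1,\dots,x_K)$ of probability at least $p/2$. For any vector $z$, the bound $\chi\le e^{-(1-\chi)}$ and Jensen's inequality give
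$$\chi(z)^{KN}\le E\Big[\exp\Big(-\Lambda\sum_{i\le K}(1-\cos\langle z,x_i\rangle)\Big)\Bigm|F'\Big]. \tag{6}$$
The exponential equals $E_\nu e^{i\langle z,\sum\nu_ix_i\rangle}$, where the $\nu_i$ are independent symmetrized Poisson variables with characteristic function $e^{-\Lambda(1-\cos u)}$.

Discarding summands of $S$ or $S'$ can only increase $\beta_m$. Apply (6) first to the $x$'s with the event $F$, and then to the $y$'s with the event $\mathcal G_x$:
$$\begin{aligned}\beta_m(\tau)&\le E\,\chi\Big(wA\sum_{j\le KN}y_j\Big)^{KN}\le E_{x|F}E_\nu\,\chi\Big(wA\sum_{i\le K}\nu_ix_i\Big)^{KN}\\&\le\sup_BE_\nu\exp\Big(-\Lambda\sum_{j\le K}\big(1-\cos (w(B^{\mathsf T}\nu)_j)\big)\Big).\end{aligned}$$
The supremum is over matrices with singular values in $[c_1,C_1]$.

*Step 3: the lattice sum.* If $|\nu|\le\pi/(C_1w)$, the last exponential is at most $e^{-c\Lambda w^2|\nu|^2}$. We have $E|\nu|^{2K}\lesssim\Lambda^K$, and Fourier inversion gives $\max_jP(\nu_1=j)\lesssim\Lambda^{-1/2}$. Therefore
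$$\beta_m(\tau)\lesssim(w^2\Lambda)^K+\big(\Lambda^{-1/2}+(\Lambda w)^{-1}\big)^K.$$
Each of $w^2\Lambda$, $\Lambda^{-1/2}$ and $(\Lambda w)^{-1}$ is $\lesssim((Nw)^{-1}+w)^{1/2}$. Since $K/2=80$, the lemma follows. ∎

Let $(Z_i,D_i)$ be independent copies of $(Z,D)$. For $J\subset\{1,\dots,n\}$ and arbitrary real measurable functions $f_i$, put
$$\Psi=\frac1n\sum_{i\ne j\in J}\langle AZ_i,Z_j\rangle+\sum_{i\in J}f_i(Z_i,D_i).$$

**Lemma 6.** The following bounds hold uniformly in the $f_i$.

(a) If $|J|\ge n/6$ and $|t|\le\varepsilon^{-1/2}$, then $|Ee^{it\Psi}|\lesssim(1+|t|)^{-20}$.

(b) If $|J|=n$, then $\displaystyle\int_{\varepsilon^{-1/2}}^{1/\varepsilon}|Ee^{it\Psi}|\,\frac{dt}t\lesssim\varepsilon$.

*Proof.* Generate $(Z_i,D_i)$ by drawing two independent copies $(Z_i^\pm,D_i^\pm)$ and choosing one with a fair sign $\omega_i$. Let $\mathcal F$ be the $\sigma$-field generated by the copies. Put $\tilde Z_i=Z_i^+-Z_i^-$ and $f(t)=E[e^{it\Psi}\mid\mathcal F]$.

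For disjoint $I_1,I_2\subset J$ of equal size $m$, and independent copies $\eta_i$ of $\eta$, define
$$\psi_{I_1,I_2}(\gamma)=E_\eta\exp\Big(\frac{2i\gamma}n\Big\langle A\sum_{i\in I_1}\eta_i\tilde Z_i,\sum_{j\in I_2}\eta_j\tilde Z_j\Big\rangle\Big)\in[0,1].$$
This depends only on the copies indexed by $I_1\cup I_2$. By Lemma 5,
$$E\psi_{I_1,I_2}(\gamma)\lesssim\Big(\frac n{m|\gamma|}+\varepsilon|\gamma|\Big)^{80}. \tag{7}$$
We claim the multiplicative inequality
$$|f(t)f(s)|^4\le\psi_{I_1,I_2}(t-s). \tag{8}$$

Given $\mathcal F$, $\Psi$ equals $(4n)^{-1}\sum_{i\ne j}\omega_i\omega_j\langle A\tilde Z_i,\tilde Z_j\rangle$ plus an affine function of $\omega$. Take an independent copy $\omega'$, and put $u=(\omega+\omega')/2$ and $v=(\omega-\omega')/2$. Then $t\Psi(\omega)+s\Psi(\omega')$ is the sum of a function of $u$, a function of $v$, and
$$\mathcal B(u,v)=\frac{t-s}{2n}\sum_{i,j}u_iv_j\langle A\tilde Z_i,\tilde Z_j\rangle.$$

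Condition on the set $\{i:\omega_i=\omega_i'\}$, on $u$ outside $I_1$, and on $v$ outside $I_2$. Then $u$ and $v$ are independent. For $|a_1|,|a_2|\le1$, two applications of Cauchy–Schwarz give
$$\big|E\,a_1(u)a_2(v)e^{i\mathcal B(u,v)}\big|^4\le Ee^{i\mathcal B(u-u',v-v')},$$
where $u',v'$ are conditionally independent copies. Once the conditioning is removed, the variables $(u_i-u_i')/2$ for $i\in I_1$ and $(v_j-v_j')/2$ for $j\in I_2$ are independent copies of $\eta$. Jensen's inequality now gives (8).

Part (a) follows from (7) and (8), with $s=0$ and $m=\lfloor|J|/2\rfloor$.

For (b), let $\psi$ be the minimum of $\psi_{I_1,I_2}$ over all admissible pairs, of all sizes. Fix a level $a\in[\varepsilon^2,1)$ and put $\ell=c_0a^{1/10}/\varepsilon$, with $c_0$ a small constant. For small $\varepsilon$ we have $\varepsilon\ell\ge\varepsilon^{1/4}$.

If $\varepsilon^{-1/2}\le|\gamma|\le\ell$, take $m=\lceil n\varepsilon^{1/4}\rceil$. By (7) and the choice of $c_0$, we have $E\psi_{I_1,I_2}(\gamma)\le a^8/2$. There are at least $\varepsilon^{-1/4}/8$ mutually disjoint pairs of this size. Markov's inequality and independence give
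$$P(\psi(\gamma)>a^8)\le2^{-\varepsilon^{-1/4}/8}\lesssim\varepsilon^2. \tag{9}$$
If $|\gamma|\le\varepsilon^{-1/2}$, taking $m=\lfloor n/2\rfloor$ bounds the same probability by $\min(1,Ca^{-8}|\gamma|^{-80})$. So the Lebesgue measure $\mu_a$ of $\{|\gamma|\le\ell:\psi(\gamma)>a^8\}$ satisfies
$$E\mu_a\lesssim a^{-1/10}.$$

Let $\mathcal A_a=\{t:|f(t)|>a\}$. By (8), any two points of $\mathcal A_a$ differ by some $\gamma$ with $\psi(\gamma)>a^8$. Thus $\mathcal A_a$ meets each interval of length $\ell$ in measure at most $\mu_a$, and
$$E\int_{\mathcal A_a\cap[\ell,1/\varepsilon]}\frac{dt}t\le E\mu_a\sum_{1\le j\le1/(\varepsilon\ell)}\frac1{j\ell}\le\frac{E\mu_a}{\varepsilon\ell^2}\lesssim\varepsilon a^{-3/10}.$$
By (8) with $s=0$ and (9), the range $[\varepsilon^{-1/2},\ell]$ contributes $O(\varepsilon^2\log(1/\varepsilon))$.

Now integrate over $a$, using $|f(t)|=\int_0^11_{\mathcal A_a}(t)\,da$. The levels $a<\varepsilon^2$ contribute at most $\varepsilon^2\log(1/\varepsilon)$. Since $|Ee^{it\Psi}|\le E|f(t)|$, this proves (b). ∎

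## 4. The Stein estimate

Take $(Z,D,\dot Z,\dot D)$ independent of the sample $(Z_i,D_i)_{i\le n}$. Define
$$W_m=\sum_{i\le m}Z_i,\qquad U_m=2\langle AZ_m,W_{m-1}\rangle+D_m,\qquad R_m=\frac1n\sum_{j\le m}U_j,\qquad e_m=e^{itR_m}.$$
The variable $R_m$ is symmetric in the first $m$ sample points. Put $\varphi_\theta(t)=Ee_n$. Then $\varphi_0$ is the characteristic function of $\bar T_n$, and $\varphi_{\pi/2}=\Phi_A$. By symmetry,
$$\partial_\theta\varphi_\theta(t)=it\,E[\dot Ue^{itU/n}e_{n-1}], \tag{10}$$
where $U=2\langle AZ,W_{n-1}\rangle+D$ and $\dot U=2\langle A\dot Z,W_{n-1}\rangle+\dot D$.

We extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. For any partial sum $W$ of the $Z_i$ and any fixed $v$,
$$E|\langle v,W\rangle|^2\le n|v|^2,\qquad E|\langle v,W\rangle|^4\lesssim n^2|v|^4+nE|\langle v,Z_1\rangle|^4. \tag{11}$$
Put $\rho=(n^2M)^{1/4}$. By (5) and (11), the variables $U$, $\dot U$, $U_m$, and each of their two summands, have $L^4$ norm $O(\rho)$ and $L^2$ norm $O(\sqrt n)$. We also use Bessel's inequality: $|E[YZ]|\le\|Y\|_2$ for a scalar $Y$, and likewise for $\dot Z$.

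### Bounding remainders

In this section $|t|\le\varepsilon^{-1/2}$. Write $O_j(x)$ for a quantity bounded by $Cx(1+|t|)^{j-20}$.

We always use Taylor's formula with integral remainder. Apart from its explicit powers of $t$, every error term below is then an average of expressions
$$E\big[Pe^{it(R_m+\ell)}\big],\qquad m\ge n-3.$$
Here $\ell$ is a real affine function of $W_m$, and $P$ is a product of at most four affine functions of $W_m$. All coefficients are independent of the first $m$ sample points.

Split $\{1,\dots,m\}$ into five blocks of size at least $n/6$. Write each factor of $P$ as its constant term plus five block terms, and expand the product. Each resulting monomial $P_*$ omits some block. Conditioning on everything outside that block and applying Lemma 6(a) gives
$$E\big[Pe^{it(R_m+\ell)}\big]=O_0\big(\max E|P_*|\big). \tag{12}$$
The $L^1$ estimates below hold equally for these monomials. They use only Hölder's inequality, independence from the first $m$ sample points, and bounds valid for every partial sum. We therefore state them only for $P$.

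### The odd terms

**Lemma 7.** For $m\in\{n-2,n-1\}$ and a fixed complex vector $a$,
$$E[\langle a,W_m\rangle e_m]=O_2(|a|\sqrt M).$$

*Proof.* Let $\alpha=m/n$ and solve $v-2it\alpha Av=a$. Then $|Av|\le|v|\le|a|$. Put $x=\langle v,Z_m\rangle$. By symmetry and Taylor's formula,
$$\begin{aligned}E[\langle v,W_m\rangle e_m]&=mE[xe^{itU_m/n}e_{m-1}]\\&=2it\alpha E[\langle Av,W_{m-1}\rangle e_{m-1}]+it\alpha E[xD_m]\,Ee_{m-1}+O_2(|a|\rho^2/n).\end{aligned} \tag{13}$$
The middle term is $O_1(|a|\sqrt M)$, and $\rho^2/n=\sqrt M$. Since $EZ_m=0$,
$$E[\langle Av,W_m\rangle e_m]-E[\langle Av,W_{m-1}\rangle e_{m-1}]=E[\langle Av,W_m\rangle(e^{itU_m/n}-1)e_{m-1}]=O_1(|a|). \tag{14}$$
Subtracting $2it\alpha E[\langle Av,W_m\rangle e_m]$ from (13) proves the lemma. ∎

**Lemma 8.** For $m=n-1$,
$$E[\langle A\dot Z,W_m\rangle\langle AZ,W_m\rangle^2e_m]=O_2(nM).$$

*Proof.* Let $\alpha=m/n$ and solve $v-2it\alpha Av=A\dot Z$, so that $|v|\le|A\dot Z|$. Put
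$$x=\langle v,Z_m\rangle,\quad y=\langle AZ,Z_m\rangle,\quad z=\langle Av,Z_m\rangle,\quad Y_j=\langle AZ,W_j\rangle,\quad \tilde Y_j=\langle Av,W_j\rangle.$$
The variables $x,y,z$ have $L^2$ norm at most one. Since $|z|\le|A\dot Z||AZ_m|$, independence gives $E|z|^3\lesssim M$ and $E|z|^4\lesssim M^2\lesssim nM$. As $x=\langle A\dot Z,Z_m\rangle+2it\alpha z$, we obtain
$$\|x\|_3\lesssim(1+|t|)M^{1/3},\qquad\|y\|_3\lesssim M^{1/3},\qquad\|Y_j\|_4+\|\tilde Y_j\|_4\lesssim\rho.$$

By symmetry,
$$E[\langle v,W_m\rangle Y_m^2e_m]=mE\big[x\,(y^2+2yY_{m-1}+Y_{m-1}^2)\,e^{itU_m/n}e_{m-1}\big].$$
We treat the three terms in turn.

(i) The first term is $O_1(nM)$, by the $L^3$ bounds.

(ii) For the second term, independence and isotropy give
$$E|xY_{m-1}|^2\le nE[|v|^2|AZ|^2]\lesssim nM,\qquad E|yU_m|^2=E[|AZ_m|^2U_m^2]\lesssim nM. \tag{15}$$
Replacing $e^{itU_m/n}$ by 1 therefore costs $O_1(nM)$. What remains is
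$$2mE[\langle a,W_{m-1}\rangle e_{m-1}],\qquad a=A\,E[\langle v,AZ\rangle Z].$$
Bessel's inequality gives $|a|\lesssim\sqrt M$, so this is $O_2(nM)$ by Lemma 7.

(iii) In the third term, expand $e^{itU_m/n}$ to first order. The constant term has mean zero. The linear term equals
$$2it\alpha E[\tilde Y_{m-1}Y_{m-1}^2e_{m-1}]+O_1(nM),$$
because $E|xD_mY_{m-1}^2|\le\|x\|_2\|D_m\|_2\|Y_{m-1}\|_4^2\lesssim nM$.

For the remainder, let $E'$ denote expectation given the first $m-1$ sample points. Under this conditioning $Y_{m-1}$ and $U_m$ are independent, and the law of $x$ is unchanged. Hence
$$E|xY_{m-1}^2U_m^2|\le\|x\|_2\,E\big[(E'Y_{m-1}^4)^{1/2}(E'U_m^4)^{1/2}\big]\lesssim\rho^4=n^2M.$$
So the remainder contributes $O_2(nM)$.

Together these estimates give
$$E[\langle v,W_m\rangle Y_m^2e_m]=2it\alpha E[\tilde Y_{m-1}Y_{m-1}^2e_{m-1}]+O_2(nM).$$
Finally, the difference $\tilde Y_mY_m^2e_m-\tilde Y_{m-1}Y_{m-1}^2e_{m-1}$ equals
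$$\big(zY_m^2+y\tilde Y_{m-1}(Y_m+Y_{m-1})\big)e_m+\tilde Y_{m-1}Y_{m-1}^2(e^{itU_m/n}-1)e_{m-1}.$$
Its mean is $O_1(\rho^2+\rho^4/n)=O_1(nM)$. Subtracting $2it\alpha E[\tilde Y_mY_m^2e_m]$ completes the proof. ∎

### Proof of Theorem 3

Expand (10). Since $E[\dot Ue_{n-1}]=0$ and $\rho^4/n^3=\varepsilon$,
$$\partial_\theta\varphi_\theta(t)=it\Big(\frac{it}nE[\dot UUe_{n-1}]-\frac{t^2}{2n^2}E[\dot UU^2e_{n-1}]+O_3(\varepsilon)\Big). \tag{16}$$
Because $E\dot ZZ^{\mathsf T}=0$, the conditional mean of $\dot UU$ given the sample is
$$E[D\dot D]+\langle a,W_{n-1}\rangle,\qquad a=2A\,E[D\dot Z+\dot DZ],\qquad |a|\lesssim\sqrt M. \tag{17}$$
By Lemma 7, $E[\dot UUe_{n-1}]=O_2(M)$.

Next, $\dot UU^2-8\langle A\dot Z,W_{n-1}\rangle\langle AZ,W_{n-1}\rangle^2$ is a sum of triple products, each containing $D$ or $\dot D$. Each has $L^1$ norm $O(\sqrt M\rho^2)=O(nM)$. By Lemma 8, $E[\dot UU^2e_{n-1}]=O_2(nM)$.

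Integrating (16) over $\theta$ gives
$$|\varphi_0(t)-\Phi_A(t)|\lesssim\varepsilon|t|(1+|t|)^{-16}\qquad(|t|\le\varepsilon^{-1/2}).$$
Combine this with (3) and Lemma 6(b) in Esseen's smoothing inequality:
$$d_K(\bar T_n,\Gamma(A))\lesssim\varepsilon+\int_0^{1/\varepsilon}|\varphi_0(t)-\Phi_A(t)|\,\frac{dt}t\lesssim\varepsilon.$$
This is (4). ∎

## 5. A matching lower bound

Put $\Delta_j=(ET_n^j-ET_\infty^j)/\sigma^j$. In particular, $\Delta_2=(Eg^2/\sigma^2-2)/n$.

**Proposition 9.** Let $X$ take finitely many values, let $\sigma=1$, and let $L\ge1$. Suppose that
$$M\le Ln,\qquad Eh^4\le LnM,\qquad Eg^4\le Ln^2M,\qquad|\Delta_2|+|\Delta_3|\ge\frac M{Ln}.$$
Then $d_K(T_n,T_\infty)\ge c_LM/n$, where $c_L>0$ depends only on $L$.

*Proof.* Constants now depend only on $L$, and $\varepsilon=M/n$. We first show that
$$Ee^{itT_n}-Ee^{itT_\infty}=-\tfrac12\Delta_2t^2-\tfrac i6\Delta_3t^3+O(\varepsilon t^4)\qquad(|t|\le1). \tag{18}$$
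For $n\le3$ this is Taylor's formula, since the fourth moments are bounded and $\varepsilon\ge2/3$.

For $n\ge4$, the hypotheses give (5) without truncation. Repeat Section 4 with the trivial bound $E|P|$ in place of (12), keeping the explicit factors of $t$. This requires no spectral assumption. Note that $ER_m=0$ and $\|R_m\|_2\lesssim1$, so $Ee_m=1+O(t^2)$.

*The linear term.* The remainder in (13) is $O(t^2|a|\sqrt M)$, and (14) is $O(|t||a|)$. Since $|v-a|\le2|t||a|$,
$$E[\langle a,W_m\rangle e_m]=it\alpha E[\langle a,Z\rangle D]+O(t^2|a|\sqrt M). \tag{19}$$
By (17), $E[\dot UUe_{n-1}]$ is thus an affine function of $t$ plus $O(t^2M)$.

*The cubic term.* In Lemma 8, every contribution other than (i) is $O(|t|nM)$. Each either carries an explicit factor $t$ or is controlled by (19).

In (i), replacing $x$ by $x_0=\langle A\dot Z,Z_m\rangle$ costs $O(|t|nM)$. Replacing $e_m$ by 1 costs the same. Indeed, $|e_m-1|\le|t|(|R_{m-1}|+|U_m|/n)$, the variable $R_{m-1}$ is independent of $x_0y^2$, and by (5) and (15),
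$$E|x_0y^2U_m|\le\|x_0y\|_2\|yU_m\|_2\lesssim nM.$$

*The other triple products.* Each contains $D$ or $\dot D$, which is independent of $R_{n-1}$. Replacing $e_{n-1}$ by 1 costs $O(|t|\sqrt M\,\|R_{n-1}\|_2\,\rho^2)=O(|t|nM)$.

So $E[\dot UU^2e_{n-1}]$ is a constant plus $O(|t|nM)$. The last term inside the parentheses in (16) is $O(\varepsilon|t|^3)$. Consequently
$$\partial_\theta\varphi_\theta(t)=c_2(\theta)t^2+c_3(\theta)t^3+O(\varepsilon t^4).$$
Integrating over $\theta$ and identifying Taylor coefficients gives (18).

Fix a smooth probability density $w$ supported in $[1,2]$. For $0<s\le1/2$, the function $F(x)=\int e^{isux}w(u)\,du$ has finite total variation, independent of $s$. The first term of (18) is real and the second is imaginary. Hence
$$d_K(T_n,T_\infty)\gtrsim|EF(T_n)-EF(T_\infty)|\ge cs^3(|\Delta_2|+|\Delta_3|)-C\varepsilon s^4.$$
Choose $s$ small in terms of $L$. ∎

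## 6. Proofs of the remaining results

Implied constants in this section are absolute.

### Theorem 2 and Corollary 4(a)

Take $h(x,y)=\langle x,y\rangle$ and $g(x)=|x|^2-\operatorname{tr}\Sigma$. Then $T_n=|S_n|^2-\operatorname{tr}\Sigma$. The nonzero eigenvalues of $H$ are those of $\Sigma$, and $\sigma^2=\operatorname{tr}\Sigma^2$. We have $q(x)=\langle\Sigma x,x\rangle\le\sigma|x|^2$. Since $|h|\le(|X|^2+|X'|^2)/2$,
$$E|h|^3\le E[|X|^2q(X)]\le\sigma E|X|^4.$$
Thus $M\le3E|X|^4/\sigma^2$, and Theorem 3 with $\kappa=1/2$ gives Corollary 4(a).

In the isotropic case, $Eq^2/\sigma^4=1+\operatorname{Var}|X|^2/d^2$ and $E|h|^3\ge\sigma^3=d^{3/2}$. This proves the bounds of Theorem 2 for $d\ge320$. For $5\le d<320$ they follow from (1), since $E|X|^4=d^2+\operatorname{Var}|X|^2$.

For sharpness, take any finitely supported isotropic $X$ with $E|X|^4\ge2d^2$. Then $n\Delta_2\asymp E|X|^4/d\asymp M$. Proposition 9 applies for large $n$ with an absolute $L$, and gives $c(d)\gtrsim1/d$. ∎

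### Theorem 1

Let $J$ be a cell drawn from $p$, and put $d=k-1$. The vector $X$ with coordinates $(1_{\{J=j\}}-p_j)/\sqrt{p_j}$ is isotropic in a hyperplane, and $Q_n=|S_n|^2$. Normalizing to $\sigma=1$, we have $T_n=(Q_n-d)/\sqrt d$ with
$$h=\frac{1_{\{J=J'\}}/p_J-1}{\sqrt d},\qquad g=\frac{1/p_J-k}{\sqrt d},\qquad q=1+\frac g{\sqrt d}.$$
The operator $H$ is $d^{-1/2}$ times the projection onto mean-zero functions. Put $w=Eg^2=V/d$. Direct calculation gives
$$Eh^3=\frac{w+d-1}{\sqrt d},\qquad E|h|^3\le Eh^3+2d^{-3/2}.$$
Hence $M\asymp\sqrt k+w$, and Theorem 2 gives the upper bound.

Now assume $\min_jnp_j\ge k^{-1/2}$. Then $n\ge\sqrt k$, so $n\ge3$. Also $|h|,|g|\le2n$. Let $L_0$ be a large absolute constant.

*Case $w\ge L_0n$.* The variable $Y=n^{-1}\sum_ig(X_i)$ has variance $s^2=w/n\geq L_0$, and $EY^4\le3s^4+4s^2\le7s^4$. By the Paley–Zygmund inequality, $P(|Y|\ge s/2)\ge1/13$. Both $T_n-Y$ and $T_\infty$ are centered with variance at most 2. Therefore
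$$P(|T_n|\ge s/4)-P(|T_\infty|\ge s/4)\ge\frac1{13}-\frac{64}{s^2},$$
and $d_K(T_n,T_\infty)\gtrsim1$.

*Case $w<L_0n$.* The first three hypotheses of Proposition 9 hold with an absolute $L$. We check the fourth. We have $n\Delta_2=w-2$. Expanding the cube and using degeneracy gives
$$ET_n^3=\frac{n-1}{n^2}\Big(4Eh^3+8(n-2)\operatorname{tr}H^3+12E[qg]+6E[g\,Hg]\Big)+\frac{Eg^3}{n^2},$$
whereas $ET_\infty^3=8\operatorname{tr}H^3$. Here $\operatorname{tr}H^3=d^{-1/2}$ and $E[qg]=E[g\,Hg]=w/\sqrt d$. Thus
$$n\Delta_3=\frac{(1-1/n)(4d-4+22w)-24+16/n}{\sqrt d}+\frac{Eg^3}n.$$
Since $g\ge-k/\sqrt d$, we have $Eg^3\ge-kw/\sqrt d$. Substituting $w=2+n\Delta_2$ and using $n\ge\max(3,\sqrt k)$ gives
$$n\Delta_3\ge\frac{\frac23(4d+40)-24-\frac23(d+1)}{\sqrt d}-Cn|\Delta_2|\ge2\sqrt d-Cn|\Delta_2|.$$
Together with $w\le2+n|\Delta_2|$, this yields $n(|\Delta_2|+|\Delta_3|)\gtrsim\sqrt d+w\asymp M$. Proposition 9 gives the lower bound.

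For equiprobable cells, only the case $n<\sqrt k$ remains. With probability at least $1-n^2/(2k)\ge1/2$, all observations fall in different cells. Then $Q_n$ has an atom of mass at least $1/2$, and the distance is at least $1/4$. ∎

### Corollary 4(b)

Let $\sigma=1$ and $\delta=\sum_j\lambda_j^4$. We may assume $\delta\le1/(4K)$. Then $\sum_{j<K}\lambda_j^2\le1/2$, so Theorem 3 gives $d_K(T_n,T_\infty)\lesssim M/n$.

By Taylor's formula,
$$\log\Phi_H(t)=-t^2+\tfrac43(it)^3\sum_j\lambda_j^3+O(\delta t^4).$$
For $|t|\le\delta^{-1/4}$ it follows that
$$|\Phi_H(t)-e^{-t^2}|\lesssim\Big(|t|^3\Big|\sum_j\lambda_j^3\Big|+\delta t^4\Big)e^{-t^2}.$$
Since $|\Phi_H|$ decreases in $|t|$, both characteristic functions are $O(\exp(-\delta^{-1/2}))$ beyond this range. Esseen's inequality with cutoff $1/\delta$ finishes the proof. ∎

### Corollary 4(c)

Here $F_r=|S_n|^2$, where $X$ has coordinates
$$\sqrt{\frac{12}{r(r+1)}}\Big(\pi(j)-\frac{r+1}2\Big),\qquad 1\le j\le r,$$
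for a uniform random permutation $\pi$. This vector is isotropic in a hyperplane of dimension $d=r-1$, and $|X|^2=d$.

The ratio $\langle X,X'\rangle/d$ is Spearman's rank correlation under independence. Its fourth moment is $O(d^{-2})$; see, for example, the proof of Lemma 3.3 in the technical report version of [6]. Thus $g=0$, $Eh^4\lesssim\sigma^4$, $M\asymp1$ and $\Delta_2=-2/n$. Theorem 2 and Proposition 9 give the two bounds. ∎
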